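\documentclass[12pt]{article}
\usepackage[a4paper, total={6.8in, 9.8in}]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\scri}{\mathscr{I}^+}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Photon escape cones without symmetry:\\ a universal redshift bound,\\ asymptotic and near-horizon physics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study photon escape cones in asymptotically flat spacetimes that need be neither symmetric nor stationary. Under the null energy condition, we show that an isotropic emitter in arbitrary motion has escape probability $P_*\geq(\dd\tau/\dd T)^2$. Here $\tau$ is its proper time, and $T$ is the first-arrival time of its light at null infinity, averaged over the celestial sphere. For emitters following a Killing vector of norm $N$, including circular orbits inside an ergoregion, this reads $P_*\geq N^2$. The first-arriving photons alone meet this bound, and for them it is optimal at every redshift. In static spherical symmetry we obtain the sharp bound on the whole cone: it always contains Synge's Schwarzschild cone at the same redshift. We also extend the known large-distance and near-horizon laws, in surface-averaged form, to distorted and rotating stationary black holes, with no separability assumption.
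\end{abstract}

\section{Introduction}

How much of the light emitted near a compact object gets out? Synge answered this question for the Schwarzschild geometry in 1966~\cite{Synge}. A source at rest at radius $r_*$ has an escape cone of solid angle $\Delta\Omega_*$, and its escape probability is
\begin{equation}
P_*=\frac{\Delta\Omega_*}{4\pi}=\frac12\left[1+\left(1-\frac{3m}{r_*}\right)\sqrt{1+\frac{6m}{r_*}}\;\right].
\end{equation}
In terms of the norm $N=\sqrt{1-2m/r_*}$ of the timelike Killing vector, this is
\begin{equation}\label{E:Synge}
P_{\rm Synge}(N)=\frac12+\frac14\,(3N^2-1)\sqrt{4-3N^2}.
\end{equation}

Baines and Visser~\cite{BV} treated static spherically symmetric spacetimes with a single photon sphere. From the exact escape cone they extracted two model-independent laws, which can be written as
\begin{equation}\label{E:BV}
P_*=1-\frac{\sigma_{\rm capture}}{4\pi r_*^2}\left(1-\frac{2m}{r_*}\right)+\OO(r_*^{-4}),
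\qquad
P_*=\frac{\sigma_{\rm capture}}{A_H}\,\kappa^2\ell^2\,[1+o(1)].
\end{equation}
The first holds at large distances. The second holds at small proper distance $\ell$ from a horizon of area $A_H$ and surface gravity $\kappa$.\footnote{We normalize $\kappa$ so that $N\approx\kappa\ell$. The quantity $\kappa_H$ in the near-horizon formula of~\cite{BV} is $2\kappa$.}

Work beyond spherical symmetry has concentrated on the Kerr family, where the geodesic equations separate~\cite{BV2,BV3,Ogasawara,OI,Gates,Zulianello}. For generic dynamical spacetimes, Amo \emph{et al.}\ have given sufficient conditions for escape when the emitter is already close to null infinity~\cite{Amo}. Energy conditions are known to constrain shadows and photon rings, chiefly in static spherical symmetry~\cite{YL,Hod,Walia}. We know of no earlier quantitative bound on $P_*$ for an emitter deep inside a general rotating or dynamical geometry.

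Below we derive such a bound, equation~\eqref{E:main}, without solving the geodesic equations. We then determine in what sense it is optimal, find its sharp spherical counterpart, and remove spherical symmetry from both laws~\eqref{E:BV}.

Several ingredients are classical. Light-cone cuts of null infinity are due to Kozameh and Newman~\cite{KN}. Fastest causal curves were used by Penrose, Sorkin and Woolgar~\cite{PSW}, and we borrow the word ``prompt'' from Witten~\cite{Witten}. The focusing estimate along a single ray underlies Schneider's magnification theorem~\cite{Schneider} and the light-cone area theorems~\cite{CCM,Grant}. The closest geometric precursor is the Bishop--Gromov theorem of Borghini and Fogagnolo for static spacetimes~\cite{BF}. The static special case of our bound is essentially their area comparison, read as a statement about escaping light. Rotation, time dependence and emitter motion are handled here by averaging the light-cone cut.

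\section{The physical metric and its light-cone cuts}\label{S:setup}

We work in four dimensions, with signature $(-+++)$ and $G=c=1$, and treat all matter as transparent. The null energy condition (NEC) means $R_{ab}k^ak^b\geq0$ for every null $k$. Our standing assumptions are these:
\begin{enumerate}
\item[(i)] The rescaled metric $\tilde g=\psi^2g$ extends smoothly to a null boundary $\scri=\mathbb{R}\times S^2$, on which $\psi=0$. We use a Bondi frame $(u,n)$, so that on $\scri$ the induced metric is that of the unit sphere and $\tilde\nabla^a\psi=(\partial_u)^a$.
\item[(ii)] There are no closed causal curves, and $J^+(p)\cap\scri$ is closed for every event $p$. (Global hyperbolicity of the completion suffices.)
\item[(iii)] The emitter is in the exterior. That is, for each event $p$ on its worldline, every generator of $\scri$ has points both inside and outside $J^+(p)$.
\end{enumerate}
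Extend $\tilde g$ slightly beyond $\scri$. Future-directed causal curves cannot return across this null hypersurface, so causal relations are unchanged. We use the following standard fact~\cite[Propositions 4.5.10 and 4.5.12]{HE}. A causal curve from $p$ to $q$ can be deformed into a timelike one, unless it is an unbroken null geodesic with no point conjugate to $p$ before $q$.

By (ii) and (iii), each direction $n$ has a first-arrival time
\begin{equation}
u_p(n)=\min\{u:\ (u,n)\in J^+(p)\}.
\end{equation}
The point $q=(u_p(n),n)$ is not in the open set $I^+(p)$, since otherwise an earlier point of the same generator would be too. So $q$ is reached by a null geodesic from $p$ with no conjugate point before $\scri$. We call such a ray \emph{prompt}. \emph{Every direction at infinity receives a prompt ray.}

Later points of the generator are reached by a broken null curve, and so lie in $I^+(p)$. This makes $u_p$ upper semicontinuous, while (ii) makes it lower semicontinuous. We can therefore define
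\begin{equation}
T(p)=\langle u_p\rangle,\qquad\qquad \langle\,\cdot\,\rangle=\frac1{4\pi}\int_{S^2}(\,\cdot\,)\,\dd^2n.
\end{equation}
In Minkowski space $u_p=t-\mathbf{x}\cdot n$, and $T=t$. A supertranslation changes $T$ only by a constant. Everything below holds in any Bondi frame.

Now let the emitter have four-velocity $V$ at $p$. Label its photons by unit vectors $e$ in its rest frame, with affine parameter $\lambda$ and initial tangent $k=V+e$. Let $\EE$ be the set of $e$ whose rays reach $\scri$, so that $P_*=|\EE|/4\pi$.

A null geodesic tangent to $\scri$ is a generator, so escaping rays meet $\scri$ transversally. Hence $\EE$ is open, and the arrival point $(u(e),\Phi(e))$ depends smoothly on $e$. The prompt directions form the relatively closed subset $\EE_0\subset\EE$ on which $u(e)=u_p(\Phi(e))$. We write
\begin{equation}
P_0=|\EE_0|/4\pi\;\leq\;P_*.
\end{equation}
The $\tilde g$-affine tangent is $\tilde k=\psi^{-2}k$, and the energy at infinity is $E=-\tilde g(\tilde k,\partial_u)>0$. Since the emitted frequency is 1, the redshift factor is $Z=1+z=1/E$.

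\section{Focusing and the escape probability}\label{S:main}

\subsection{A single prompt ray}

Let $\DD(\lambda)$ be the $2\times2$ Jacobi matrix on the screen transverse to the ray. It satisfies
\begin{equation}
\DD''=-\mathcal{R}\,\DD,\qquad \DD(0)=0,\qquad \DD'(0)=\mathbf{1},
\end{equation}
where $\mathcal R$ is symmetric with trace $R_{kk}=R_{ab}k^ak^b$. The Jacobi fields of the light cone are orthogonal to $k$, so sliding their endpoints along the ray does not alter their inner products. The pull-back of the round metric by $\Phi$ is therefore $\lim\psi^2\DD^{\sf T}\DD$.

Along the ray $\dd(1/\psi)/\dd\lambda=-\tilde k^a\tilde\nabla_a\psi\to E$, so $\psi\lambda\to Z$. Thus
\begin{equation}\label{E:pull}
\Phi^*(\text{round metric})=Z^2\lim_{\lambda\to\infty}\frac{\DD^{\sf T}\DD}{\lambda^2}.
\end{equation}

On a prompt ray $\det\DD>0$ for all $\lambda>0$. The matrix $C=\DD'\DD^{-1}-\mathbf{1}/\lambda$ is then symmetric, and is $\OO(\lambda)$ at the origin. Its trace is the logarithmic derivative of $\lambda^{-2}\det\DD$, and the Jacobi equation gives
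\begin{equation}
(\lambda^2\,\tr C)'=-\lambda^2\,(R_{kk}+\tr C^2).
\end{equation}
Integrating twice,
\begin{equation}
\ln\frac{\det\DD(\Lambda)}{\Lambda^2}=-\int_0^\Lambda\lambda\left(1-\frac{\lambda}{\Lambda}\right)(R_{kk}+\tr C^2)\,\dd\lambda.
\end{equation}
The conformal transformation law of the Ricci tensor gives
\begin{equation}
R_{kk}=\psi^4\,\tilde k^a\tilde k^b\,(\tilde R_{ab}+2\psi^{-1}\tilde\nabla_a\tilde\nabla_b\psi)=\OO(\lambda^{-3}).
\end{equation}
So we may let $\Lambda\to\infty$, using dominated convergence for $R_{kk}$ and monotone convergence for $\tr C^2$. The outcome is
\begin{equation}\label{E:jac}
|\det\dd\Phi|=Z^2\,e^{-I-S},\qquad I=\int_0^\infty\lambda\,R_{kk}\,\dd\lambda,\qquad S=\int_0^\infty\lambda\,\tr C^2\,\dd\lambda\geq0.
\end{equation}

\subsection{Summing over the sky}

By Sard's theorem almost every $n$ is a regular value of $\Phi$. Cover the regular points of $\Phi$ by countably many open sets on which $\Phi$ is a diffeomorphism. Each gives a smooth local cut $u=u_j(n)$ of $\scri$.

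A ray is orthogonal to its cut, and a cut has only one null normal direction transverse to $\scri$. Two different rays from $p$ that arrive at the same point have different directions there, since there are no closed causal curves. They therefore give $u_i=u_j$ but $\dd u_i\neq\dd u_j$. By the implicit function theorem this happens only on a countable union of curves.

So almost every $n$ receives exactly one prompt ray, and that ray is a regular point of $\Phi$. We may regard $Z$, $I$ and $S$ as functions of $n$. Changing variables with~\eqref{E:jac}, the regular prompt directions fill a solid angle of exactly $\int Z^{-2}e^{I+S}\,\dd^2n$. Hence
\begin{equation}\label{E:sum}
P_*\geq P_0\geq\left\langle Z^{-2}\,e^{I+S}\right\rangle.
\end{equation}

\subsection{Redshift and clock rate}

The redshift $Z$ depends on direction, and inside an ergoregion it need not be bounded over the escape cone. Its \emph{average} over the prompt rays can nevertheless be controlled.

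Let $p(\tau)$ be the emitter's worldline. Fix $n$, a prompt ray from $p(\tau)$ to $(u_0,n)$, and a number $0<c<Z(n)$. Vary the ray so that its endpoints move to $p(\tau-\delta)$ and $(u_0-c\,\delta,n)$. The variation vector $W$ then satisfies
\begin{equation}
\tilde g(W,\tilde k)=1\quad\text{at the emitter},\qquad \tilde g(W,\tilde k)=c/Z<1\quad\text{at }\scri.
\end{equation}
Choose $W$ so that $\tilde g(W,\tilde k)$ is linear in the $\tilde g$-affine parameter $\tilde\lambda$. The first variation of the squared norm of the tangent is $2\,\dd[\tilde g(W,\tilde k)]/\dd\tilde\lambda$, a negative constant. The varied curves are thus timelike for small $\delta>0$, and so
\begin{equation}
u_{p(\tau)}(n)-u_{p(\tau-\delta)}(n)\geq c\,\delta.
\end{equation}
The left side is non-negative for all $n$ and all $\delta>0$. Letting $c\to Z(n)$ and applying Fatou's lemma,
\begin{equation}\label{E:clock}
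\langle Z\rangle\leq\dot T,\qquad\qquad \dot T:=\liminf_{\delta\to0^+}\frac{T(p(\tau))-T(p(\tau-\delta))}{\delta}.
\end{equation}
Since $T$ is monotone along the worldline, $\dot T$ is the ordinary derivative $\dd T/\dd\tau$ for almost every $\tau$. We write $\dd\tau/\dd T$ for $1/\dot T$ throughout.

\subsection{The universal bound}

The function $Z^{-2}e^I=\exp(I-2\ln Z)$ is jointly convex in $(Z,I)$. Combining Jensen's inequality with~\eqref{E:sum} and~\eqref{E:clock}, we find that whenever $I$ is integrable
\begin{equation}\label{E:noEC}
P_*\geq P_0\geq\left(\frac{\dd\tau}{\dd T}\right)^2\exp\left\langle\int_0^\infty\lambda\,R_{kk}\,\dd\lambda\right\rangle.
\end{equation}
No energy condition has been used so far. If the NEC holds then $I\geq0$, and we may drop it from~\eqref{E:sum} before applying Jensen's inequality. This gives our main result.

\emph{In any spacetime satisfying {\rm(i)--(iii)} and the NEC, every isotropic emitter obeys}
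\begin{equation}\label{E:main}
\boxed{\;P_*\;\geq\;P_0\;\geq\;\left(\frac{\dd\tau}{\dd T}\right)^2.\;}
\end{equation}

In particular $\dd\tau/\dd T\leq1$. Weighting each photon by $E=1/Z$, the same argument shows that the energy reaching infinity is at least $(\dd\tau/\dd T)^3$ times the energy emitted in the rest frame.

Suppose that $P_*=(\dd\tau/\dd T)^2$. Then every step above is an equality, so almost every $e\in\EE$ is a regular prompt direction with $S=0$ and $Z=\dot T$. On those rays $\DD=\lambda\mathbf{1}$. By~\eqref{E:pull} and continuity, $\Phi$ multiplies all lengths by $\dot T$ on the non-empty open set $\EE$. Both spheres have unit Gaussian curvature, so $\dot T=1$. \emph{The bound on $P_*$ is therefore strict unless $P_*=\dd\tau/\dd T=1$.}

\subsection{Stationary spacetimes}

Let $K=\partial_t+\omega\,\partial_\phi$ be a Killing vector, with $\omega$ constant. (For $\omega=0$ no axial symmetry is needed.) In the Bondi frame adapted to these symmetries, flowing a parameter distance $s$ along $K$ shifts $u$ by $s$ and rigidly rotates the sphere. Hence it shifts $T$ by exactly $s$.

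An emitter following $K$ has $\dd\tau=N\,\dd s$, where $N^2=-g(K,K)$. Thus under the NEC
\begin{equation}\label{E:Killing}
P_*\geq P_0\geq N^2=-\left(g_{tt}+2\omega\,g_{t\phi}+\omega^2g_{\phi\phi}\right).
\end{equation}
The vector $K$ need only be timelike at the emitter. So~\eqref{E:Killing} covers emitters at rest, zero-angular-momentum emitters, and all circular orbits, geodesic or not. Its right side is determined by the metric at the emission point alone.

\section{Optical metric: optimality for prompt photons}\label{S:sharp}

Could $N^2$ in~\eqref{E:Killing} be replaced by a larger function of $N$? For $P_0$ it cannot, even among smooth static spacetimes. To see this we use the Majumdar--Papapetrou metrics~\cite{MP},
\begin{equation}
\dd s^2=-h^{-2}\dd t^2+h^2\,\dd\mathbf{x}^2,\qquad \nabla^2h\leq0.
\end{equation}
Their source is an electric field together with charged dust of density $-\nabla^2h/(4\pi h^3)$, so the NEC holds. The optical metric is $h^4\dd\mathbf{x}^2$. A prompt ray must be \emph{minimizing} in this metric, since a shortcut would give a timelike connection.

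The idea is to put the matter on walls that prompt rays never cross. It is a many-centre version of the displace, cut and reflect construction of relativistic disks~\cite{BLK}.

\paragraph{The geometry:}
Fix $N\in(0,1)$, and set $h_0=1/N$ and $M=h_0-1$. Choose $R\in(0,1)$, and choose finitely many unit vectors $\mathbf a_i$ such that every direction is within a small angle $\epsilon$ of one of them. Define
\begin{equation}
f(\rho)=\min\{h_0,\,1+M/\rho\},\qquad h(\mathbf x)=\min_i f(|\mathbf x+R\,\mathbf a_i|).
\end{equation}
As a minimum of superharmonic functions, $h$ is superharmonic. It equals $h_0$ near the origin, where we place the emitter. The $i$th term attains the minimum on the cone
\begin{equation}
\Gamma_i=\{\mathbf x:\ \mathbf x\cdot\mathbf a_i\geq\mathbf x\cdot\mathbf a_j\ \text{ for all }j\}.
\end{equation}
Within $\Gamma_i$ the geometry is spherically symmetric about the point $-R\,\mathbf a_i$.

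\paragraph{Minimizing rays stay in one cone:}
Consider a minimizing ray that leaves the origin into the interior of $\Gamma_i$. While it is there, in a suitable parametrization,
\begin{equation}
\mathbf x''=\tfrac12\nabla h^4=-\beta\,(\mathbf x+R\,\mathbf a_i),\qquad\beta\geq0.
\end{equation}
Each wall function $w_j=\mathbf x\cdot(\mathbf a_i-\mathbf a_j)$ therefore satisfies
\begin{equation}
w_j''=-\beta\,[\,w_j+R(1-\mathbf a_i\cdot\mathbf a_j)\,]\leq0.
\end{equation}
Since $w_j$ starts at zero with positive slope, a first return to a wall must be transversal.

Suppose this happens, and reflect the initial arc in that wall. The reflection fixes both endpoints and exchanges $\mathbf a_i$ with $\mathbf a_j$. Because $h\leq f(|\mathbf x+R\,\mathbf a_j|)$, the reflected arc is no longer than the original. Following either arc by the rest of the ray then gives a minimizing path. The two arcs arrive with different tangents, so one of these paths has a corner. As $h$ is continuous, cutting that corner shortens the path, a contradiction. The ray thus stays in $\Gamma_i$, and so does its asymptotic direction.

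\paragraph{Counting them:}
A ray launched at angle $\theta\leq\epsilon$ to $\mathbf a_i$ has impact parameter $b=h_0^2R\sin\theta$ about the centre $-R\,\mathbf a_i$. Its asymptotic angle to $\mathbf a_i$ is
\begin{equation}
\Theta=\int_R^\infty\frac{b\,\dd\rho}{\rho\sqrt{f^4\rho^2-b^2}}=\alpha\,\theta+\OO(\theta^3),
\qquad
\alpha=h_0^2R\int_R^\infty\frac{\dd\rho}{f^2\rho^2}=1+R\,(h_0-1).
\end{equation}
For small $\epsilon$ this smooth map of directions is injective, with Jacobian $\alpha^2[1+\OO(\epsilon^2)]$. It sends the minimizing directions in $\Gamma_i$ into $\Gamma_i$. Summing over $i$, the minimizing directions fill a fraction at most $\alpha^{-2}[1+\OO(\epsilon^2)]$ of the sky. Given $\eta>0$, taking $R$ close to 1 and then $\epsilon$ small makes this less than $N^2+\eta$.

\paragraph{Smoothing:}
Let $M_j$ increase to $M$. Define $h_j$ by mollifying $\min\{h,\,1+M_j/|\mathbf x|\}$ with a radial kernel of width $1/j$. We have $h\leq1+M/|\mathbf x|$ everywhere, and $h\geq1+M/(|\mathbf x|+R)$ for $|\mathbf x|\geq1$. So for large $j$ the function $h_j$ is smooth and superharmonic, equals $h_0$ on a fixed ball around the origin, and equals $1+M_j/|\mathbf x|$ far away. Moreover $h_j\to h$ uniformly. The corresponding spacetimes are regular, are exactly extremal Reissner--Nordstr\"om outside a bounded region, and satisfy (i)--(iii).

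By Arzel\`a--Ascoli, any sequence of minimizing rays of the $h_j$ has a subsequence converging to a minimizing ray of $h$. The initial directions converge too, since the rays are straight on the fixed ball. Any direction that is prompt for infinitely many $j$ is therefore minimizing for $h$. The reverse Fatou lemma gives $\limsup_jP_0[h_j]<N^2+\eta$.

\emph{For every $N\in(0,1)$, the infimum of $P_0$ over smooth static spacetimes obeying {\rm(i)--(iii)} and the NEC, for an emitter at rest with that value of $N$, is exactly $N^2$.}

\section{Spherical symmetry: Synge's cone is the narrowest}\label{S:sph}

In static spherical symmetry we can count the delayed photons as well, and allow any number of photon spheres. Write
\begin{equation}
\dd s^2=-N^2\dd t^2+\frac{\dd x^2}{N^2}+r(x)^2\,\dd\Omega^2,\qquad U=\frac{N^2}{r^2},\qquad F=r^4U',
\end{equation}
so that $4\pi/U$ is the optical area of~\cite{BV}. In this section we assume only that $N\to1$ and $r'\to1$ at infinity, and that the static region ends at a horizon or a regular centre. The Einstein equations give, for the density $\varrho$ and the pressures,
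\begin{equation}
8\pi(\varrho+p_r)=-\frac{2N^2r''}{r},\qquad 8\pi(\varrho+p_t)=\frac{F'+2}{2r^2}.
\end{equation}
The NEC therefore implies
\begin{equation}\label{E:NECsph}
r'\geq1,\qquad F'\geq-2.
\end{equation}
A ray of impact parameter $b$ obeys $\dot x^2=1-b^2U$, and leaves an emitter at rest with $\sin^2\theta=b^2U_*$.

Put the emitter at $x=0$ and choose units with $r_*=1$. Take $N_*<1$, and \emph{define} $m$ by $U_*=N_*^2=1-2m$. In Schwarzschild spacetime of mass $m$ the following rays escape:
\begin{itemize}
\item if $3m\geq1$, the outgoing rays with $b^2<27m^2$;
\item if $3m<1$, all outgoing rays, and the ingoing rays with $b^2>27m^2$.
\end{itemize}
We show that the same rays escape in general.

\paragraph{Outgoing rays:}
Let $x_\gamma>0$ be any critical point of $U$, with radius $r_\gamma$. For $x>x_\gamma$, equation~\eqref{E:NECsph} gives $-F\leq2(x-x_\gamma)$ and $r\geq r_\gamma+x-x_\gamma$. Hence
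\begin{equation}
U(x_\gamma)\leq\int_0^\infty\frac{2s\,\dd s}{(r_\gamma+s)^4}=\frac1{3r_\gamma^2}.
\end{equation}
For $x<x_\gamma$ it gives $F\leq2(x_\gamma-x)\leq2(r_\gamma-r)$ and $\dd x\leq\dd r$. Hence
\begin{equation}
U(x_\gamma)\leq U_*+\int_1^{r_\gamma}\frac{2(r_\gamma-r)}{r^4}\,\dd r=\frac1{3r_\gamma^2}+\frac23\,(r_\gamma-3m).
\end{equation}
The first bound decreases with $r_\gamma$, the second increases for $r_\gamma\geq1$, and they agree at $r_\gamma=3m$.

If $3m\geq1$, it follows that $U\leq1/(27m^2)$ for all $x\geq0$. (At $x=0$ this is the elementary inequality $1-2m\leq1/(27m^2)$.) So outgoing rays with $b^2<27m^2$ escape.

If $3m<1$, every such critical value is below $1/3<U_*$. Then $U<U_*$ for all $x>0$, and all outgoing rays escape.

\paragraph{Ingoing rays:}
Take $3m<1$ and write $F(0)=-2c$. We have just seen that $c\geq0$, so
\begin{equation}
1-2m=U_*\leq\int_0^\infty\frac{2(c+x)}{(1+x)^4}\,\dd x=\frac{2c+1}{3},
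\end{equation}
that is, $c\geq1-3m$. At $x=-s$ we then have $-F\geq2(1-3m-s)$ and $r\leq1-s$. For $0\leq s<1-3m$ this gives
\begin{equation}
\frac{\dd U}{\dd s}\geq\frac{2(1-3m-s)}{(1-s)^4}>0.
\end{equation}
The middle expression is the Schwarzschild value. So $U$ rises monotonically inwards, and meets no horizon. Either it reaches at least $1/(27m^2)$ by $s=1-3m$, or it diverges earlier at the centre. In both cases an ingoing ray with $b^2>27m^2$ meets a simple turning point, comes back out, and escapes.

\emph{In static spherical symmetry the NEC implies that the escape cone contains Synge's cone at the same redshift. In particular}
\begin{equation}\label{E:sph}
\boxed{\;P_*\;\geq\;\frac12+\frac14\,(3N_*^2-1)\sqrt{4-3N_*^2},\;}
\end{equation}
\emph{and Schwarzschild spacetime attains equality for every $N_*$.}

Two known shadow bounds appear as limits. Near a horizon~\eqref{E:sph} gives $\sigma_{\rm capture}\geq\frac{27}{16}A_H$, which Hod obtained from the weak energy condition~\cite{Hod}. At large distances it gives $\sigma_{\rm capture}\leq27\pi m_\infty^2$, which Yang and L\"u obtained from the weak and strong energy conditions~\cite{YL}. Equation~\eqref{E:sph} covers every emitter in between, and uses only the NEC.

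\section{Large-distance asymptotics}\label{S:far}

We now return to general stationary spacetimes and extend the laws~\eqref{E:BV}. No energy condition is needed for this. The tool is Liouville's theorem for photons~\cite[\S22.6]{MTW}.

Take a timelike tube with compact cross section, ruled by orbits of $K=\partial_t+\omega\,\partial_\phi$. Let $\dd A$ be the area element in the rest frame of these orbits, $\nu$ the local photon frequency, and $\theta$ the angle to the outward normal. Let $L$ be the photon's axial angular momentum. In terms of the conserved quantity $J=-g(k,K)=N\nu=E-\omega L$, the Liouville measure of the rays crossing the tube is
\begin{equation}
\nu^2\dd\nu\,|\cos\theta|\,\dd\Omega\,\dd A\,\dd\tau=J^2\dd J\,\dd s\;N^{-2}|\cos\theta|\,\dd\Omega\,\dd A.
\end{equation}
At null infinity, with $\dd^2b$ the area element of the impact-parameter plane, the same measure is
\begin{equation}
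E^2\dd E\,\dd u\,\dd^2n\,\dd^2b=J^2\dd J\,\dd u\;(1-\omega L/E)^{-3}\,\dd^2n\,\dd^2b.
\end{equation}
The flow of $K$ advances $s$ and $u$ equally. So consider any flow-invariant family $\mathcal F$ of rays that run between the tube and infinity, each counted at a single crossing. It obeys
\begin{equation}\label{E:Liouville}
\oint\frac{\dd A}{N^2}\int_{\mathcal F}|\cos\theta|\,\dd\Omega=\int\dd^2n\int_{\mathcal F}\frac{\dd^2b}{(1-\omega L/E)^3}.
\end{equation}
If past null infinity has the structure (i), the same identity holds there.

Assume this is so. Assume also that, in asymptotically Cartesian coordinates, the metric differs from Schwarzschild by $\OO(r^{-2})$, with first derivatives $\OO(r^{-3})$. Let $\bar\sigma$ be the cross section for incoming rays never to escape again, averaged over the direction of incidence. Place emitters at rest ($\omega=0$) on the sphere $r=r_*$.

Outside some fixed radius $r_0$, every ray obeys $\dd^2(r^2)/\dd\lambda^2\geq E^2$. A ray from $r_*>r_0$ that fails to escape must therefore be ingoing, must have come from infinity, and must reach $r_0$. Conversely, each incoming ray that fails to escape crosses $r=r_*$ exactly once. For this family the right side of~\eqref{E:Liouville} is $4\pi\bar\sigma$.

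At $r_0$ such a ray has angular momentum $\OO(Er_0)$. Only the non-spherical part of the metric changes this, at a rate $\OO(E^2/r^2)$. By the convexity of $r^2$, that rate has a bounded integral along the incoming leg. So at $r_*$ the ray is within an angle $\OO(1/r_*)$ of the inward normal, and $|\cos\theta|=1-\OO(r_*^{-2})$.

Finally $N^2=1-2m/r_*+\OO(r_*^{-2})$ and $\dd A=r_*^2\,\dd^2n\,[1+\OO(r_*^{-2})]$. Averaging over the sphere of emitters, equation~\eqref{E:Liouville} becomes
\begin{equation}\label{E:far}
\overline{P_*}=1-\frac{\bar\sigma}{4\pi r_*^2}\left(1-\frac{2m}{r_*}\right)+\OO(r_*^{-4}).
\end{equation}
So on average the first law in~\eqref{E:BV} is unchanged by rotation or distortion, including its sub-leading term.

\section{Near-horizon physics}\label{S:near}

\subsection{Non-extremal horizons}

Let the event horizon be a Killing horizon of $K=\partial_t+\omega_H\,\partial_\phi$, with $\kappa>0$ and a compact regular bifurcation surface. Consider emitters co-rotating with it. Under the NEC, equation~\eqref{E:Killing} gives the pointwise bound
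\begin{equation}\label{E:nearbound}
P_*\geq\kappa^2\ell^2\,[1+o(1)].
\end{equation}
We can also find the average of $P_*$ exactly to leading order, with no energy condition.

Use geodesic coordinates $(x^0,x^1)$ normal to the bifurcation surface. In these $K$ is a boost, and the Hessian of $N^2$ on that surface is $2\kappa^2[(\dd x^1)^2-(\dd x^0)^2]$. Any nearby exterior event can be boosted to $x^0=0$, $x^1=\ell$. Consequently, along any ray,
\begin{equation}
\frac{\dd^2(N^2)}{\dd\lambda^2}=-2\kappa^2\nu^2\,[\sin^2\theta+\OO(\ell)],
\end{equation}
where $\theta$ is measured from the outward normal to the level surfaces of $N$.

In a thin collar of the horizon, then, $N^2$ is strictly concave along any ray that is nearly tangent to a level surface. A ray moving inward can neither turn nor stall, so it falls to the horizon. By the same argument a ray moving outward has come from the horizon.

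It follows that, for small $\varepsilon$, the rays escaping from the surface $N=\varepsilon$ are precisely those that run from the horizon to $\scri$. Each crosses that surface once. These rays make up the shadow seen at infinity, and~\eqref{E:Liouville} gives the exact sum rule
\begin{equation}\label{E:sumrule}
\oint_{N=\varepsilon}\dd A\int_{\EE}\cos\theta\,\dd\Omega=4\pi\varepsilon^2\sigma_H,
\qquad
\sigma_H=\left\langle\int_{\rm shadow}\frac{\dd^2b}{(1-\omega_HL/E)^3}\right\rangle.
\end{equation}
The denominator is positive because $J>0$ in the collar, and $\sigma_H$ is finite because the left side is.

Now magnify distances by $1/\ell$. As $\ell\to0$ the geometry converges to the flat Rindler wedge, uniformly over the horizon. There a ray launched at angle $\theta$ has
\begin{equation}
N^2/\kappa^2=\ell^2+2\ell\lambda\cos\theta-\lambda^2\sin^2\theta,
\end{equation}
so it turns back at a distance of at most $\ell/\sin\theta$. For any fixed $\theta_0>0$ and small enough $\varepsilon$, all rays with $\theta\geq\theta_0$ therefore turn inside the collar and are lost. Hence $\cos\theta\to1$ uniformly on the escape cone.

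The area of the surface $N=\varepsilon$ tends to $A_H$, and $\varepsilon=\kappa\ell\,[1+o(1)]$. Averaging over this surface,
\begin{equation}\label{E:near}
\boxed{\;\overline{P_*}=\frac{\sigma_H}{A_H}\;\kappa^2\ell^2\,[1+o(1)].\;}
\end{equation}
For a static black hole $\sigma_H$ is the mean shadow area, and in spherical symmetry we recover the second law in~\eqref{E:BV}. Rotation enters through the weight $(1-\omega_HL/E)^{-3}$, which favours co-rotating photons.

\subsection{Extremal horizons}

Equations~\eqref{E:Killing} and~\eqref{E:sph} make no use of $\kappa\neq0$. Where $N^2$ has a double zero, the escape cone can therefore close no faster than $(r_*-r_H)^2$. This is the rate found in~\cite{BV}.

With rotation the cone need not close at all. For equatorial zero-angular-momentum emitters in extremal Kerr, $P_*$ tends to about 29\%~\cite{Ogasawara}. We make no claim about~\eqref{E:near} in the extremal case.

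\section{Examples}

\subsection{Black holes}

\paragraph{Schwarzschild:}
With $y=\sqrt{4-3N^2}\in(1,2)$, equation~\eqref{E:Synge} factorizes as
\begin{equation}\label{E:ratio}
P_{\rm Synge}=N^2\;\frac{3(1+y)^2}{4(2+y)}.
\end{equation}
The ratio $P_{\rm Synge}/N^2$ rises from 1 at infinity to $27/16$ at the horizon. So even for the total probability $P_*$, no universal bound depending only on $N$ can beat~\eqref{E:Killing} by more than a factor $27/16$, at any redshift.

\paragraph{Kerr--Newman:}
For a zero-angular-momentum emitter at any exterior radius and any colatitude $\vartheta$,
\begin{equation}
P_*\geq\frac{\Delta\,(r_*^2+a^2\cos^2\vartheta)}{(r_*^2+a^2)^2-a^2\Delta\sin^2\vartheta},\qquad\Delta=r_*^2-2mr_*+a^2+Q^2.
\end{equation}
If the hole is surrounded by stationary axisymmetric matter obeying the NEC, separability is generally lost. The bound survives, with the right side replaced by the squared lapse of the new metric.

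\paragraph{Several black holes:}
For Majumdar--Papapetrou black holes of masses $m_i$ at arbitrary positions $\mathbf x_i$, there is in general no spatial symmetry at all. Still, an emitter at rest has
\begin{equation}
P_*\geq\Big(1+\sum_i\frac{m_i}{|\mathbf x_*-\mathbf x_i|}\Big)^{-2}.
\end{equation}

\subsection{Traversable wormholes}

The wormhole $\dd s^2=-\dd t^2+\dd x^2+(a^2+x^2)\,\dd\Omega^2$ has $N=1$. The probability of escape into the emitter's own asymptotic region is~\cite{BV}
\begin{equation}
P_*=\frac12\left(1+\frac{|x_*|}{\sqrt{a^2+x_*^2}}\right)<1.
\end{equation}
So the energy condition cannot be dropped from~\eqref{E:main}. Equation~\eqref{E:noEC} turns the missing photons into a quantitative statement about its violation: $\langle I\rangle\leq\ln P_*<0$.

\subsection{Black bounce spacetimes}

Here $N^2=1-2m/\sqrt{r^2+a^2}$, and the NEC is violated~\cite{SV}. In the black hole range $a<2m$, the cone computed in~\cite{BV} is exactly $P_{\rm Synge}(N)$. Meeting~\eqref{E:sph} is thus necessary for the NEC, but not sufficient.

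For $a\geq3m$, an emitter at the throat has $P_*=1/2$ and $N^2=1-2m/a$. This violates~\eqref{E:sph} once $a>3m$, and violates~\eqref{E:Killing} once $a>4m$.

\section{Conclusions}

Under the null energy condition, light cannot be trapped efficiently without the emitter's clock being slowed. With no symmetry assumed, and for arbitrary emitter motion,
\begin{equation}
P_*\geq\left(\frac{\dd\tau}{\dd T}\right)^2,
\end{equation}
which is $P_*\geq N^2$ along Killing orbits. For prompt photons this is optimal at every redshift. In static spherical symmetry the optimal bound on all photons is $P_*\geq P_{\rm Synge}(N)$.

For general stationary black holes, the surface-averaged escape probability at large distances and near a non-extremal horizon is
\begin{equation}
\overline{P_*}=1-\frac{\bar\sigma}{4\pi r_*^2}\left(1-\frac{2m}{r_*}\right)+\OO(r_*^{-4}),
\qquad
\overline{P_*}=\frac{\sigma_H}{A_H}\,\kappa^2\ell^2\,[1+o(1)].
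\end{equation}

We have not determined the optimal bound on the \emph{total} escape probability without symmetry. By~\eqref{E:Killing} and~\eqref{E:ratio} it lies between $N^2$ and $P_{\rm Synge}(N)\leq\frac{27}{16}N^2$. Section~\ref{S:sharp} shows that any improvement on $N^2$ must come from counting delayed photons.

\end{document}
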